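# The asymptotic state complexity of shuffle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzozowski, Jirásková, Liu, Rajasekaran and Szykuła proved an upper bound, asymptotic to $2^{mn}$, on the state complexity of the shuffle of two regular languages with state complexities $m$ and $n$. This bound has been conjectured to be tight. We disprove the conjecture for all $m,n\ge 12000$ and determine the true asymptotics. The state complexity is $(1+o(1))(n2^{-m}+m2^{-n})2^{mn}$ whenever $m\le n\le 2^{\varepsilon m}$, for an absolute constant $\varepsilon>0$. For $m=n$ it is $(1+o(1))\,n\,2^{n^2-n+1}$.

## 1. Previous work and new results

The state complexity of a regular language is the number of states of its minimal complete deterministic automaton (DFA). Let $\mathrm{sc}(m,n)$ be the largest state complexity of the shuffle of two languages with state complexities $m$ and $n$, over any common alphabet. This function is symmetric. Throughout, $m,n\ge2$ and $[m]=\{1,\dots,m\}$.

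Câmpeanu, Salomaa and Yu [3] solved the corresponding problem for incomplete automata. Their result gives
$$\mathrm{sc}(m,n)\ge 2^{(m-1)(n-1)}-1.$$
Call a subset of the grid $[m]\times[n]$ *valid* if it meets both row 1 and column 1. Brzozowski et al. [1] proved that $\mathrm{sc}(m,n)$ is at most the number of valid sets,
$$\mathrm{val}(m,n)=2^{mn-1}+2^{(m-1)(n-1)}(2^{m-1}-1)(2^{n-1}-1).$$
They proved equality when $\min(m,n)\le5$ and when $m=n=6$, and left the general case open. Caron, Luque and Patrou [2] reformulated the conjecture that equality always holds in terms of set partitions, but did not settle it. To my knowledge, these are the best previous results.

A *line* is a row or a column. Let $\mathrm{full}(m,n)$ be the number of valid sets that contain an entire line. Our main result is that this number, rather than $\mathrm{val}(m,n)$, governs the state complexity.

**Theorem 1.** There is an absolute constant $\varepsilon>0$ such that, for all sufficiently large $m$ and all $n$ with $m\le n\le2^{\varepsilon m}$,
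$$\mathrm{full}(m,n)\le \mathrm{sc}(m,n)\le \mathrm{full}(m,n)+2^{mn-1.05m}.$$
Consequently, in this range,
$$\mathrm{sc}(m,n)=\bigl(1+O(2^{-m/20})\bigr)\bigl(n2^{-m}+m2^{-n}\bigr)2^{mn}.$$

For $m=n$, this improves both previous bounds by exponential factors. We also prove three complementary results.

**Theorem 2.** For all $m,n\ge2$, we have $\mathrm{sc}(m,n)\ge\mathrm{full}(m,n)\ge2^{mn-\min(m,n)}$.

**Theorem 3.** For all $m,n\ge12000$, we have $\mathrm{sc}(m,n)<\mathrm{val}(m,n)$.

**Theorem 4.** If $m\to\infty$ and $n\ge2^{m/4}$, then $\mathrm{sc}(m,n)=(1-o(1))2^{mn}$.

Theorem 4 shows that the range in Theorem 1 is best possible up to the value of $\varepsilon$.

## 2. The reachability problem

For $T\subseteq[m]\times[n]$, write $T_i\subseteq[n]$ for row $i$ and $T^j\subseteq[m]$ for column $j$. The *density* of a row is $|T_i|/n$, and that of a column is $|T^j|/m$. A line of density 1 is *full*. Every statement about rows has a transposed version for columns, which we use freely.

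A *letter* is a pair $a=(f,g)$ of maps $f:[m]\to[m]$ and $g:[n]\to[n]$. It acts on sets by
$$Ta=\{(f(i),j):(i,j)\in T\}\cup\{(i,g(j)):(i,j)\in T\}.$$
Thus, if $U=Ta$, then
$$U_i=g(T_i)\cup\bigcup_{f(p)=i}T_p,\qquad U^j=f(T^j)\cup\bigcup_{g(q)=j}T^q. \tag{1}$$
In particular, $T_i\subseteq U_{f(i)}$ and $T^j\subseteq U^{g(j)}$. Hence **the largest density of a line never decreases**.

A set is *reachable* if some word takes the *initial set* $\{(1,1)\}$ to it. The following reduction is from [1]; we include a short proof.

**Lemma 5.** The number of reachable sets is $\mathrm{sc}(m,n)$.

*Proof.* Take DFAs on $[m]$ and $[n]$ with initial states 1. Their shuffle is recognized by the nondeterministic automaton on $[m]\times[n]$ that passes each input symbol to one of the two DFAs. Each symbol acts on its subset automaton as a letter in the above sense. So $\mathrm{sc}(m,n)$ is at most the number of reachable sets.

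Conversely, use all letters as the alphabet, and take $m$ and $n$ as the respective unique final states. Both DFAs are minimal. Given a cell $(p,q)$, choose maps with
$$p\notin\operatorname{im}f_1,\quad g_1^{-1}(n)=\{q\},\quad f_2^{-1}(m)=\{p\},\quad n\notin\operatorname{im}g_2.$$
Then $(m,n)\in T(f_1,g_1)(f_2,g_2)$ if and only if $(p,q)\in T$. So distinct sets are inequivalent. ∎

## 3. Lower bounds

Suppose $f$ is the identity and $g$ sends $p$ to $q$ and fixes every other point. Then $(f,g)$ replaces $T^q$ by $T^q\cup T^p$ and changes nothing else. We call this *copying* column $p$ into column $q$. This operation and the reductions in the next lemma are essentially those of [1].

**Lemma 6.** A valid set $S$ is reachable if it has at most two nonempty rows, or at most one cell in each column.

*Proof.* First suppose that $S$ is a *matching*, meaning that no line contains two of its cells. We use induction on $|S|$. The only valid singleton is the initial set. For $i,j\ne1$, applying the pair of transpositions $((1\ i),(1\ j))$ once and twice gives $\{(i,1),(1,j)\}$ and $\{(1,1),(i,j)\}$. This covers $|S|=2$.

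If $|S|\ge3$, choose distinct cells $(i,j),(i',j')\in S$ with $j\ne1$ and $i'\ne1$. Replacing them by $(i,j')$ gives a smaller valid matching. The letter that sends row $i$ to $i'$ and column $j'$ to $j$, and fixes everything else, takes this matching to $S$.

For general $S$, use induction on $|S|$ again. Suppose that $\emptyset\ne S^p\subseteq S^q$ for some $p\ne q$. If these columns are equal, name them so that $q\ne1$. Replacing $S^q$ by $S^q\setminus S^p$ gives a smaller valid set of the same kind, and copying recovers $S$.

If there are no such columns, then $S$ is a matching or has the form $\{(1,1),(i,1)\}$. The latter set is reachable in one step. ∎

**Proof of Theorem 2.** We show by induction on $|S|$ that every valid set $S$ with a full row $r$ is reachable. The full row will absorb unwanted transitions, imitating the undefined transitions available in [3].

By Lemma 6, we may assume that $S$ has two other nonempty rows $p$ and $q$. Name them so that $|S_p|\le|S_q|$, with $q\ne1$ in case of equality. Choose a permutation $g$ with $g^{-1}(S_p)\subseteq S_q$. Let $f(p)=q$, and let $f(i)=r$ for all $i\ne p$. Define $T$ by
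$$T_i=g^{-1}(S_i)\quad(i\ne q),\qquad T_q=g^{-1}(S_q\setminus T_p).$$
Then $|T|<|S|$, row $r$ of $T$ is full, and row 1 of $T$ is nonempty. So $T$ is reachable by induction, and (1) gives $T(f,g)=S$.

Full columns are symmetric, so $\mathrm{sc}(m,n)\ge\mathrm{full}(m,n)$. The second inequality holds because every set containing all of row 1, or all of column 1, is valid. ∎

From now on, $h$ denotes the binary entropy function, and entropy is measured in bits.

**Proof of Theorem 4.** Let $S$ be a uniformly random set. Split columns $2,\dots,n$ into groups $G_0,\dots,G_m$, each of size at least $2^{m/4-o(m)}$. Put $t=\lceil0.77m\rceil$.

Since $h(0.77)>0.777$, a random column has size $t$ and contains a prescribed point with probability $\binom{m-1}{t-1}2^{-m}\ge2^{-0.23m}$ for large $m$. Also, a random column is contained in a prescribed $t$-set and contains a prescribed point of that set with probability $2^{t-1-m}\ge2^{-0.23m-1}$. A union bound over at most $m+m^2$ events shows that, with probability $1-o(1)$:

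- for every $i\in[m]$ there is $c_i\in G_i$ with $i\in S^{c_i}$ and $|S^{c_i}|=t$;
- every $S^{c_i}$ is a union of columns of $S$ indexed by $G_0$.

Also, column 1 is nonempty with probability $1-o(1)$.

Every such $S$ is reachable. By Lemma 6, we can reach the set consisting of the cells $(i,c_i)$ and one cell of $S$ in column 1. By copying the singleton columns $c_i$, we complete all the other columns. We then complete the columns $c_i$ by copying from $G_0$. ∎

## 4. Single letters and the failure of the conjecture

We use the following terms for a map $f$ from a finite set to itself.

- A point $i$ is *moved* if $f(i)\ne i$.
- A *target* is the image of a moved point. Let $t(f)$ be the number of targets.
- A point is *touched* if it is moved or is a target.
- A *leaf* is a point outside $\operatorname{im}f$.
- A point is *thin* if it is moved and has at most one preimage.

Every leaf is thin, and every preimage of a moved point is moved. Put $N[i]=\{i,f(i)\}\cup f^{-1}(i)$. If $i$ is thin, then $|N[i]|\le3$.

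For a letter $(f,g)$, these terms refer to $f$ when applied to rows and to $g$ when applied to columns. A word touches a line if one of its letters does.

**Lemma 7.** Let $U=T(f,g)$.

(a) If row $i$ is a leaf, then $U_i\subseteq g(U_{f(i)})$. Hence the union of the rows $U_i$, over all leaves $i$ sent to $r$, has size at most $|U_r|$.

(b) If column $j$ is untouched, then $U^j=T^j\cup f(T^j)$, and $U^j\cap N[i]\ne\{i\}$ for every moved row $i$.

(c) If $f$ sends fewer than $L$ leaves to each point, for an integer $L$, then $f$ touches at most $L\,t(f)$ points and $|\operatorname{im}f|\ge m/L$.

(d) If $f$ moves exactly one point, that point is a leaf. If $f$ moves at least two points, it has at least two thin points.

*Proof.* (a) By (1), $U_i=g(T_i)$ and $T_i\subseteq U_{f(i)}$.

(b) The formula follows from (1). Suppose $i\in U^j$. If $i\in T^j$, then $f(i)\in U^j$. Otherwise, a preimage of $i$ lies in $T^j\subseteq U^j$.

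(c) Every touched point is a leaf or a target. There are at most $(L-1)t(f)$ leaves, and $t(f)\le|\operatorname{im}f|$.

(d) The first claim is clear. Suppose that $b\ge2$ points are moved and at most one is thin. Counting preimages gives $2(b-1)\le b$, so $b=2$. But then both moved points are thin. ∎

Define the *weight* of a letter $a=(f,g)$ by
$$\omega(a)=\max\{\,|\operatorname{im}f|\,t(g),\ \ t(f)\,|\operatorname{im}g|\,\}.$$

We use McDiarmid's inequality [5]. If $X$ is a function of independent bits, and changing bit $e$ changes $X$ by at most $c_e$, then each of $\Pr(X\ge \mathbb EX+u)$ and $\Pr(X\le \mathbb EX-u)$ is at most $\exp(-2u^2/\sum c_e^2)$ for $u>0$.

**Lemma 8.** For each letter $a$, there are at most $2e^{-\omega(a)/72}\,2^{mn}$ sets of the form $Ta$.

*Proof.* By symmetry, assume $\omega:=\omega(a)=|\operatorname{im}f|\,t(g)>0$. Let $R$ consist of the $\omega$ cells $(i,j)$ such that $i\in\operatorname{im}f$ and $j$ is a target of $g$. For each such $i$ choose $i'\in f^{-1}(i)$, and for each such $j$ choose $j'\in g^{-1}(j)\setminus\{j\}$.

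Let $X(T)$ count the cells $(i,j)\in R$ for which $T$ meets the two-element set $\{(i',j),(i,j')\}$. Then $|Ta\cap R|\ge X(T)$.

For uniformly random $T$, we have $\mathbb EX=3\omega/4$. Each cell lies in at most two of the $\omega$ pairs, so we may take $\sum c_e^2\le4\omega$. Therefore
$$\Pr\bigl(X(T)\le7\omega/12\bigr)\le e^{-\omega/72}.$$
For uniformly random $U$, the same inequality gives
$$\Pr\bigl(|U\cap R|\ge7\omega/12\bigr)\le e^{-\omega/72}.$$
Whenever $U=Ta$, either $T$ lies in the first exceptional family or $U$ lies in the second. ∎

**Proof of Theorem 3.** First let $m=n=12000$, and let $S$ be uniformly random. Except with probability at most $2n^2e^{-n/32}<0.01$, every line of $S$ has density in $(0,5/8)$, and the union of any two parallel lines has density greater than $5/8$. Call such a set *balanced*. A balanced set is valid and is not the initial set.

Suppose a balanced $S$ equals $T(f,g)$, where $(f,g)\ne(\mathrm{id},\mathrm{id})$. By Lemma 7(a), neither map sends two leaves to the same point. Let $s\ge1$ be the larger of the numbers of points moved by $f$ and by $g$. Lemma 7(c), with $L=2$, gives $\omega(f,g)\ge ns/4$.

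There are at most $n^{4s}$ letters with a given $s$. Since $n^4e^{-n/288}<1/50$, Lemma 8 bounds the probability that $S$ is balanced and arises in this way by
$$2\sum_{s\ge1}\bigl(n^4e^{-n/288}\bigr)^s<\frac2{49}.$$
So some balanced $S$ has no predecessor other than itself. This valid set is unreachable.

It remains unreachable in every larger grid. Indeed, nonempty lines stay nonempty by (1). So every set on a path to $S$ would lie in $[12000]\times[12000]$. Redefining the letters on empty lines would then give a path in the smaller grid. ∎

## 5. The sharp upper bound

We measure the deviation of a set from randomness by an entropy deficiency, to which one full line contributes 1. We show that a set with no full line and with deficiency at most $1.06$ cannot be traced back to the initial set, apart from negligibly many exceptions.

In Sections 5.1–5.3, $\min(m,n)$ is sufficiently large, and all $o(1)$ terms are uniform as $\min(m,n)\to\infty$. We assume no relation between $m$ and $n$, so transposition remains available.

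### 5.1 Deficiency and constants

For $I\subseteq[m]$, the *pattern* of column $j$ of $U$ on $I$ is $U^j\cap I$. The *frequency* of a pattern is the proportion of columns having it. Let $H_U(I)$ be the entropy of the pattern of a uniformly random column. Define
$$d_U(I)=|I|-H_U(I),\qquad \rho_b(U)=\max_{|I|\le b}d_U(I).$$
Let $\gamma_b(U)$ be $\rho_b$ of the transpose of $U$, and put $\Delta_b(U)=\rho_b(U)+\gamma_b(U)$.

We need four elementary facts.

**(E1)** The function $d_U$ is nonnegative and superadditive on disjoint sets, and hence monotone. Adding one row to $I$ increases it by at most 1. These statements follow from subadditivity and monotonicity of entropy.

**(E2)** If a pattern on $I$ has frequency $p$, then $d_U(I)\ge p|I|-1$. Indeed, $H_U(I)\le h(p)+(1-p)|I|$.

**(E3)** There is an absolute constant $\tau\in(0,1/2)$ such that, if $1\le|I|\le4$ and some pattern on $I$ has frequency at most $\tau$, then $d_U(I)>0.09$. For frequency zero, we have $d_U(I)\ge\log_2(16/15)>0.093$. The claim follows by uniform continuity of entropy.

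**(E4)** For bounded $|I|$, changing or deleting boundedly many columns changes $d_U(I)$ by $o(1)$. This also follows from uniform continuity.

Fix the constants
$$\delta=\min(\tau/2,10^{-4}),\qquad L=\lceil10/\delta\rceil,\qquad \eta=\tau/L,\qquad k=1801L+2,$$
and fix $\theta\in(0,1/2)$ with $h(\theta)\le\eta^2/100$.

A line is *heavy* if its density is at least $1-\delta$, and *light* if its density is at most $\delta$. A single heavy or light line has deficiency at least $1-h(\delta)>0.995$. A letter $a$ is *large* if $\omega(a)\ge\eta^2mn$.

Fact (E2) and Lemma 7(a) give one more fact.

**(E5)** If $|I|=L$ and $d_U(I)\le4$, then the rows of $U$ indexed by $I$ have union of density at least $1-\delta/2$ and intersection of density at most $\delta/2$. Consequently, if $U=T(f,g)$ and $\rho_L(U)\le4$, then $f$ sends fewer than $L$ leaves to each row that is not heavy in $U$.

### 5.2 Letters and words that touch few lines

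**Lemma 9.** Let $U=T(f,g)$, where $(f,g)$ is not large. Suppose that $U$ has no heavy line and $\rho_L(U),\gamma_L(U)\le3$. Then $(f,g)$ touches at most $400L$ rows and at most $400L$ columns.

*Proof.* By (E5), each map sends fewer than $L$ leaves to each point. Lemma 7(c) gives $|\operatorname{im}f|\ge m/L\ge\eta m$. Since the letter is not large, $t(g)<\eta n$. So $g$ touches at most $L\eta n=\tau n$ columns.

Lemma 7(b) and (E3) now give $d_U(N[i])>0.09$ for every thin row $i$. By (E1), no 34 of these sets $N[i]$ are pairwise disjoint. The union $Z$ of a maximal disjoint family therefore has at most 99 elements and meets $N[i]$ for every thin $i$.

Every leaf lies in $Z$ or is sent into $Z$, so the number $\ell$ of leaves is at most $99L$. We have
$$\sum_{i\in\operatorname{im}f}\bigl(|f^{-1}(i)|-1\bigr)=\ell.$$
Hence at most $\ell$ points have two or more preimages, and $|f^{-1}(Z)|\le|Z|+\ell$. Every thin point lies in $Z\cup f(Z)\cup f^{-1}(Z)$. Thus $f$ moves at most $3|Z|+2\ell\le200L$ points, and touches at most twice as many. Columns are symmetric. ∎

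**Lemma 10.** Let $U=Tw$, where the word $w$ touches at most $1800L$ rows and at most $1800L$ columns.

(a) The sets $T$ and $U$ agree outside the touched lines, and $\Delta_L(T)\le\Delta_{k-2}(U)+o(1)$.

(b) If $\Delta_{k-2}(U)\le3$, $U$ has no heavy line, and $T$ has no light line, then $w$ touches at most $1400L$ rows and at most $1400L$ columns.

*Proof.* Let $I_0$ and $J_0$ be the sets of touched rows and columns. Agreement outside them follows from (1).

On a column outside $J_0$, each letter $(f,g)$ of $w$ acts by $Z\mapsto Z\cup f(Z)$. Thus, for $I\supseteq I_0$, one fixed function takes $T^j\cap I$ to $U^j\cap I$ for all $j\notin J_0$. Applying a function cannot increase entropy, so (E4) gives
$$d_T(I)\le d_U(I)+o(1)\qquad(I\supseteq I_0,\ |I|\le k). \tag{2}$$
Adjoining $I_0$ to any set of at most $L$ rows gives $\rho_L(T)\le\rho_{k-2}(U)+o(1)$. Together with the transposed inequality, this proves (a).

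For (b), we have $d_U(I_0)\le3$ and, by (2), $d_T(I_0)\le4$. Form a directed graph on $I_0$, with an arc $p\to q$ whenever $p\ne q$ and some letter of $w$ sends row $p$ to $q$. It has no isolated vertex. Columns outside $J_0$ only grow, so each arc satisfies
$$T_p\cup T_q\subseteq U_q\cup J_0. \tag{3}$$

If $q$ had $L$ in-neighbours, then (3) and (E5), applied to $T$, would make $U_q$ heavy. If $p$ had $L$ out-neighbours, then (3) and (E5), applied to $U$, would make $T_p$ light. So every vertex has fewer than $2L$ neighbours.

For each arc $p\to q$, (3) shows that $|U_q|\ge0.6n$ or $|T_p\cup T_q|\le0.65n$. In the first case,
$$d_U(\{p,q\})\ge1-h(0.6)>0.02.$$
In the second case,
$$d_T(\{p,q\})\ge2-h(0.65)-0.65\log_23>0.02.$$
By (E1), there are at most $(3+4)/0.02=350$ vertex-disjoint arcs. The at most 700 endpoints of a maximal such family meet every arc. Hence $|I_0|\le700\cdot2L$. Columns are symmetric. ∎

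### 5.3 Typical reachable sets have a full line

Call $S$ *typical* if it satisfies these three conditions.

- **(T1)** $\Delta_k(S)\le1.06$.
- **(T2)** $S$ differs in more than $\theta mn$ cells from every set $Ta$ with $a$ large.
- **(T3)** $S$ contains no product set $X\times Y$ with $|X||Y|\ge\theta mn/2$.

**Proposition 11.** If $\min(m,n)$ is sufficiently large, every typical reachable set has a full line.

*Proof.* Suppose that $S$ is typical and reachable but has no full line. Fix a path without repeated sets from the initial set to $S$. No set on this path has a full line.

Call a set *near* if it differs from $S$ in at most $\theta mn$ cells. By (T2), a letter producing a near set is not large. Any set that agrees with $S$ outside boundedly many lines is near.

We follow the path backwards in three steps.

**Step 1. The path contains a set $S'$ that has no heavy line, agrees with $S$ outside at most three lines, and satisfies $\Delta_{k-2}(S')\le1.07$.**

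If $S$ has no heavy line, take $S'=S$. Otherwise, by symmetry, assume that row $r$ is heavy. Put
$$\rho'=\max\{d_S(I):r\notin I,\ |I|\le k-1\}.$$
By (T1) and (E1),
$$\rho'+\gamma_k(S)\le0.065. \tag{4}$$

Let $U$ be the earliest set on the path that agrees with $S$ outside row $r$ and has row $r$ heavy. It is not the initial set, so the path enters it by a step $U=T(f,g)$. This letter is not large.

By (4), (E1) and (E4), we have $\rho_L(U)\le1.065$ and $\gamma_k(U)\le0.07$, and row $r$ is the only heavy line of $U$. By (E5), fewer than $L$ leaves are sent to each column and to each row other than $r$.

Since $U_r$ is not full, we can choose a column $c\notin g(U_r)$. If $g$ has a leaf, choose $c$ to be a leaf. Lemma 7(a) gives
$$\text{no row in }U^c\text{ is a leaf sent to }r. \tag{5}$$
Hence $|U^c|\le L|\operatorname{im}f|$. Also $|U^c|>\tau m$ by (E3). So $|\operatorname{im}f|\ge\eta m$, and therefore $t(g)<\eta n$. By Lemma 7(c), $g$ touches at most $\tau n$ columns. Lemma 7(b), (E3) and (4) now imply that $r\in N[i]$ for every thin row $i$.

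*The map $f$.* Put $s=f(r)$. Let $A$ be the set of moved rows $i\notin\{r,s\}$ with $f(i)\ne r$. For $i\in A$ we have $r\notin N[i]$, so $i$ has at least two preimages. All of them lie in $A\cup\{s\}$. Thus $2|A|\le|A|+1$, so $|A|\le1$. If $A=\{i\}$, the only possible preimage of $i$ is $s$, a contradiction. Hence $A$ is empty, that is,
$$\text{every moved row other than }r\text{ and }s\text{ is sent to }r. \tag{6}$$
All targets of $f$ therefore lie in $W=\{r,s,f(s)\}$. A moved row outside $W$ is a leaf sent to $r$. By (5), every row in $U^c\setminus W$ is untouched.

*The map $g$.* Suppose $g\ne\mathrm{id}$. If $g$ has a leaf, or is a permutation moving $c$, put $j=c$. Otherwise $g$ is a permutation fixing $c$, and we let $j$ be any moved column. In all cases $j$ is thin, and either $c=j$ or $c\notin N[j]$.

Consider a row $i$ of $U$ with pattern $\{j,c\}$ on $N[j]\cup\{c\}$. It lies in $U^c$ and satisfies $U_i\cap N[j]=\{j\}$. By the transpose of Lemma 7(b), it is touched, so $i\in W$. This pattern therefore has frequency at most $3/m$. That contradicts (E3), since $\gamma_k(U)\le0.07$. Hence $g=\mathrm{id}$.

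*The set $T$.* We now have $T\subseteq U$, with equality outside the rows in $W$. Row $r$ of $T$ is not heavy. If $s=r$, this follows from the choice of $U$, because then $W=\{r\}$. If $s\ne r$, it follows from $T_r\subseteq U_s$. So $T$ has no heavy line.

By (6), $f^{-1}(i)\subseteq\{i,r,s\}$ for $i\ne r$. Thus, for $I\supseteq\{r,s\}$, the pattern $U^j\cap(I\setminus\{r\})$ is a fixed function of $T^j\cap I$. It follows that
$$d_T(I)\le1+d_U(I\setminus\{r\}).$$
Therefore $\rho_{k-2}(T)\le1+\rho'$. By (E4) and (4), $\Delta_{k-2}(T)\le1.065+o(1)$. Take $S'=T$.

**Step 2. The path contains a set $V$ that has a light line and no heavy line, agrees with $S$ outside boundedly many lines, and satisfies $\Delta_L(V)\le1.08$.**

No set before $S'$ has a heavy line. If $S'$ has a light line, take $V=S'$.

Otherwise, let $U$ be the earliest set at or before $S'$ such that $U$ has no light line and the subword from $U$ to $S'$ touches at most $1400L$ rows and at most $1400L$ columns. Such a set exists, since $S'$ qualifies. It is not the initial set, so the path enters it by a step $U=Va$.

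By Lemma 10(a), $U$ is near and $\Delta_L(U)\le1.08$. So Lemma 9 applies to $a$. The subword from $V$ to $S'$ therefore touches at most $1800L$ rows and at most $1800L$ columns.

If $V$ had no light line, Lemma 10(b) would contradict the choice of $U$. So $V$ has a light line. Lemma 10(a) gives the remaining properties.

**Step 3. The set $V$ is unreachable.**

Transposing if necessary, assume that row $x$ of $V$ is light. By (E1), we have $\gamma_4(V)\le0.085$, and $d_V(I)\le0.085$ whenever $x\notin I$ and $|I|\le4$. Hence (E3) gives:

> **(∗)** In $V$, every pattern on at most four columns, or on at most four rows other than $x$, has frequency greater than $\tau$.

Put $Y=V_x$ and $X=\{i\ne x:Y\subseteq V_i\}$. Define
$$\mathcal C=\{U:\ V\setminus(X\times Y)\subseteq U\subseteq V\}.$$
We show that $\mathcal C$ excludes the initial set and contains every predecessor of each of its members.

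Let $U\in\mathcal C$. It has no heavy line, and $U_x=Y$. Deleting boundedly many lines from $X\times Y$ leaves a product set contained in $S$. By (T3), $U$ therefore differs from $S$ in at most $\theta mn/2+O(m+n)$ cells. So $U$ is near.

Since $V=U\cup(X\times Y)$, the pattern $V^j\cap I$ is determined by $U^j\cap I$ and one bit recording whether $j\in Y$. Thus $\rho_L(U)\le\rho_L(V)+1\le3$, and likewise $\gamma_L(U)\le3$. In particular, $U$ is not the initial set, for which $\rho_L=L$.

Now suppose $U=T(f,g)$. By Lemma 9, the letter touches boundedly many lines.

*The map $f$.* Suppose that $i\ne x$ is a thin row. Every column $j\notin Y$ satisfies $U^j=V^j$ and $x\notin U^j$. By Lemma 7(b), the pattern $\{i\}$ on $N[i]\setminus\{x\}$ can therefore occur in $V$ only in columns that are touched or belong to $Y$. Its frequency is at most $\delta+o(1)\le\tau$, contradicting (∗). So no row other than $x$ is thin. By Lemma 7(d), $f$ fixes every row other than $x$.

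*The map $g$.* We claim that every thin column $j$ satisfies $Y=\{j\}$. Suppose not. If $Y$ is empty, put $J=N[j]$. Otherwise, choose $y\in Y\setminus\{j\}$ and put $J=N[j]\cup\{y\}$.

A row of $V$ with pattern $\{j\}$ on $J$ is unchanged in $U$: either $Y$ is empty, or the row omits $y$ and so is not in $X$. By the transpose of Lemma 7(b), every such row is touched. The pattern thus has frequency $o(1)$, contradicting (∗). This proves the claim.

Suppose $g\ne\mathrm{id}$. By the claim and Lemma 7(d), $g$ moves exactly one column $j$, this column is a leaf, and $Y=\{j\}$. Then $x\in U^j=f(T^j)$. Since $f$ fixes every other row, $(x,j)\in T$. But then $(x,g(j))\in U$, contradicting $U_x=\{j\}$. Hence $g=\mathrm{id}$.

*The set $T$.* If $f=\mathrm{id}$, then $T=U$. Otherwise, put $i=f(x)\ne x$. Then $T$ and $U$ agree outside row $i$, and
$$U_i=T_i\cup T_x=T_i\cup Y.$$
So $i\in X$ and $T\in\mathcal C$.

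Thus no member of $\mathcal C$ is reachable. But $V\in\mathcal C$ lies on our path, a contradiction. ∎

### 5.4 Proof of Theorem 1

Assume $m\le n\le2^{\varepsilon m}$. We bound the proportion of sets that fail each condition of typicality.

**Failure of (T1).** There are sets $I$ of rows and $J$ of columns, each of size at most $k$, whose deficiencies $d$ and $d'$ satisfy $d+d'>1.06$. There are at most $(n+1)^{2k+2^{k+1}}$ choices for $I$, $J$ and the two empirical distributions of patterns. Fix one such choice.

The number of sequences of length $n$ with a given empirical distribution of entropy $H$ is at most $2^{nH}$ [4, Theorem 11.1.3]. Count separately the possibilities for the rows in $I$, the columns in $J$, and the remaining cells. The number of sets consistent with our choice is at most
$$2^{n(|I|-d)}\,2^{m(|J|-d')}\,2^{(m-|I|)(n-|J|)}
=2^{mn-nd-md'+|I||J|}\le2^{mn-1.06m+k^2}.$$
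Since $k$ is an absolute constant, we can choose $\varepsilon$ so small that the proportion failing (T1) is $O(2^{-1.055m})$.

**Failure of (T2).** There are $m^mn^n\le2^{2\varepsilon mn}$ letters. At most $2^{h(\theta)mn}$ sets differ from a given set in at most $\theta mn$ cells. By Lemma 8 and the inequality $e^{-1/72}<2^{-1/50}$, the proportion failing (T2) is at most
$$2\cdot2^{(2\varepsilon+\eta^2/100-\eta^2/50)mn}.$$
We also require $\varepsilon\le\eta^2/400$. This proportion is then at most $2^{1-\eta^2mn/200}$.

**Failure of (T3).** A union bound over $X$ and $Y$ gives a proportion of at most $2^{m+n-\theta mn/2}$.

For large $m$, there are therefore at most $2^{mn-1.05m}$ atypical sets. By Proposition 11, every other reachable set has a full line. Reachable sets are valid, since nonempty lines stay nonempty. Lemma 5 and Theorem 2 now give
$$\mathrm{full}(m,n)\le\mathrm{sc}(m,n)\le\mathrm{full}(m,n)+2^{mn-1.05m}.$$

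It remains to estimate $\mathrm{full}(m,n)$. The expected number of full lines in a uniformly random set is $\lambda=n2^{-m}+m2^{-n}$. Given that a specified line is full, the set is valid with probability at least $1-2^{-m}$. Two distinct lines are both full with probability at most twice the product of their individual probabilities. The Bonferroni inequalities give
$$\lambda(1-2^{-m})-\lambda^2\le 2^{-mn}\,\mathrm{full}(m,n)\le\lambda.$$
Finally, $2^{-m}\le\lambda\le2^{1-m/2}$, so
$$\mathrm{sc}(m,n)=\bigl(1+O(2^{-m/20})\bigr)\lambda\,2^{mn}.\qquad∎$$

## 6. Remaining questions

We have not optimized the constants, and the value of $\varepsilon$ given by the proof is very small. The smallest pairs with $\mathrm{sc}(m,n)<\mathrm{val}(m,n)$ remain unknown. So do the asymptotics in the range $2^{\varepsilon m}<n<2^{m/4}$, where the proportion of reachable sets passes from $o(1)$ to $1-o(1)$.
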